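\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\gquot}{/\!\!/}

\title[Line sections of a quintic and two cross-ratios]{Counting the line sections of a plane quintic\\ with two cross-ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cadman and Laza proved that a general configuration of five points on $\bP^1$ occurs $420$ times as a line section of a general plane quintic. We give a short proof by intersecting two curves on a surface.
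\end{abstract}
\maketitle

\section*{Introduction}

Five points on a line have two moduli, and the lines in the plane depend on two parameters. One therefore expects a plane quintic $D$ to cut out a given configuration on finitely many lines. Their number is the degree of the rational map
$$\phi:\check{\bP}^2\dashrightarrow \Sym^5\bP^1\gquot\PGL(2),\qquad L\mapsto [D\cdot L],$$
where $D\cdot L$ is the divisor cut by $D$ on $L\cong\bP^1$. The purpose of this note is to give an elementary proof of the following theorem of Cadman and Laza \cite{CL}.

\begin{mainthm}
Let $D$ be a smooth complex plane quintic, and suppose that no line meets $D$ with multiplicity $4$ or more at a point. Then $\phi$ is dominant and generically finite of degree $420$.
\end{mainthm}

Several proofs are in the literature. Cadman and Laza gave three, based on stable reduction and a resolution of $\phi$, on the deformation theory of stable maps, and on Gromov--Witten invariants of stacks. Patel \cite{P} studied the same question for general hypersurfaces of degree $2r+1$ in $\bP^r$, using versal deformations. Lee--Patel--Spink--Tseng \cite[\S12]{LPST} obtained an explicit formula for every $r$ from the equivariant class of the orbit closure of a configuration of points. Lee--Patel--Tseng \cite[Appendix B]{LPT} computed that class again by localization on a resolution due to Aluffi--Faber \cite{AF}. Equivariant classes also solve the analogous problem for cubic threefolds (Deopurkar--Patel--Tseng \cite{DPT}).

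\smallskip

Our argument runs as follows. The lines, together with an ordering of their five points on $D$, form a surface. Prescribing a cross-ratio defines a curve on this surface, and the curves for two different cross-ratios have intersection number $510$. Besides the solutions of the problem, they meet only where the three points shared by the two cross-ratios collide. A $2\times2$ determinant shows that this locus contributes another intersection number, equal to $90$. Thus the degree is $510-90$.

\smallskip

The idea of ordering the five points is taken from the second method of Cadman and Laza \cite[\S2]{CL}, which is the closest earlier work. The bracket expression for a cross-ratio is classical, and the pencil it defines is the one behind Keel's relations on $\overline{\sM}_{0,n}$ \cite{K} and the WDVV equations. Our contribution is to observe that two such pencils can be intersected directly, with their base points left unresolved. Section~\ref{sec:proof} contains the whole proof, and Section~\ref{sec:comparison} relates it to the earlier ones.

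\smallskip

Finally, a word on the hypothesis. In \cite{CL}, a quintic is called \emph{general} if it is smooth and meets each line in three or more distinct points. A line with a point of multiplicity at least $4$ meets $D$ in at most two points, so the statement above covers every such quintic. Smoothness alone is not enough: the degree is $150$ for the Fermat quintic \cite[\S1.4]{CL}.

\section{The Method: Intersecting Two Pencils}\label{sec:proof}

We use the intersection product of Cartier divisors on a normal complex projective surface $X$, which need not be connected. It is symmetric and bilinear, depends only on linear equivalence classes, and has the following standard properties.
\begin{itemize}
\item[(A)] If two effective Cartier divisors meet in a finite scheme, their intersection number is the length of that scheme. (See \cite[Prop.~7.1]{F}; normal surfaces are Cohen--Macaulay.)
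\item[(B)] If $f,g:X\to\bP^2$ are morphisms, $U\subset X$ is a smooth dense open set, and $M,M'$ are general lines, then $f^*M$ and $g^*M'$ meet only in $U$, and do so transversally. (This is the Bertini--Kleiman theorem \cite[III.10.8--10.9]{H}.)
\end{itemize}
We construct the surface in \S\ref{sec:surface}, intersect the two curves in \S\ref{sec:curves}, and count in \S\ref{sec:degree}. Throughout, $D$ satisfies the hypothesis of the Main Theorem.

\subsection{The surface of ordered sections}\label{sec:surface}

Let $U\subset\check\bP^2\times D^5$ be the set of tuples $(L,p_1,\dots,p_5)$ such that the $p_i$ are distinct and
\begin{equation}\label{eq:section}
D\cdot L=p_1+\dots+p_5.
\end{equation}
It is an unramified $\Sigma_5$-cover of the open set of lines transverse to $D$, and hence a smooth surface. Let $X$ be the normalization of its closure $\overline U$.

Condition \eqref{eq:section} is closed, since it says that two nonzero binary quintics are proportional. It therefore holds at every point of $X$. In particular, $U$ is exactly the subset of $X$ where the $p_i$ are distinct, and by the hypothesis on $D$,
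\begin{equation}\label{eq:four}
\text{\emph{at no point of $X$ do four of the $p_i$ coincide.}}
\end{equation}
Conversely, every tuple satisfying \eqref{eq:section} comes from a point of $X$, because $\overline U$ is $\Sigma_5$-invariant and maps onto $\check\bP^2$.

Let $h$ and $H_i$ be the pull-backs of the class of a line under the morphisms $L:X\to\check\bP^2$ and $p_i:X\to\bP^2$ respectively.

\begin{lemma}\label{lem:numbers}
For $i\ne j$ we have
$$h^2=120,\qquad h\cdot H_i=120,\qquad H_i\cdot H_j=150,\qquad H_i^2=0.$$
\end{lemma}

\begin{proof}
The class $h$ is represented by the condition that $L$ pass through a general point, and $H_i$ by the condition that $p_i$ be one of the five points of $D$ on a general line. By (B), all tuples satisfying \eqref{eq:section} and two such conditions lie in $U$, and each counts once.

For $h^2$, the line $L$ is given, and its points can be ordered in $5!$ ways. For $h\cdot H_i$, each of the $5$ choices of $p_i$ determines $L$ and leaves $4!$ orderings. For $H_i\cdot H_j$, each of the $25$ choices of $(p_i,p_j)$ determines $L$ and leaves $3!$ orderings. For $H_i^2$ there are no tuples, since two general lines meet outside $D$.
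\end{proof}

\subsection{The cross-ratio curves}\label{sec:curves}

Let $\ell,v_i\in\bC^3$ be coordinate vectors of $L$ and $p_i$. Since $p_i$ and $p_j$ lie on $L$, the cross product $v_i\times v_j$ is a multiple of $\ell$, say
$$v_i\times v_j=[ij]\,\ell.$$
The factor $[ij]$ is regular, because $\ell\neq0$, and is homogeneous of degrees $1,1,-1$ in $v_i,v_j,\ell$. It is thus a section of $\sO_X(H_i+H_j-h)$, vanishing exactly where $p_i=p_j$. For $i\neq j$, denote its divisor by
$$\Delta_{ij}\sim H_i+H_j-h.$$
Near any point of $X$, suitable coordinates on $\bP^2$ let us take $\ell=(\alpha,-1,\beta)$ and $v_i=(z_i,\alpha z_i+\beta,1)$ for all $i$. Then $z_i$ is an affine coordinate of $p_i$ on $L$, and
$$[ij]=z_i-z_j.$$

When $p_1,p_2,p_3$ are distinct, there is a unique isomorphism $L\to\bP^1$ taking them to $0,\infty,1$. It takes $p_k$ to the cross-ratio
$$\rho_k=\frac{[1k]\,[23]}{[2k]\,[13]}\qquad(k=4,5).$$
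This gives a morphism
$$\psi=(\rho_4,\rho_5):U\longrightarrow \sM_{0,5}=\{(a_4,a_5)\in(\bC\setminus\{0,1\})^2 : a_4\ne a_5\}.$$
Fix a general point $a=(a_4,a_5)$ of $\sM_{0,5}$. For $k=4,5$, define $C_k\subset X$ by
\begin{equation}\label{eq:curve}
[1k]\,[23]-a_k\,[2k]\,[13]=0.
\end{equation}
The brackets have no zeros on $U$ and $a_k$ is general, so this equation does not hold identically on any component of $X$. Hence $C_k$ is an effective Cartier divisor, and
$$C_k\sim H_1+H_2+H_3+H_k-2h.$$

\begin{prop}\label{prop:intersection}
The scheme $C_4\cap C_5$ is the disjoint union of the schemes $\psi^{-1}(a)$ and $\Delta_{13}\cap\Delta_{23}$.
\end{prop}

\begin{proof}
On $U$, the equations \eqref{eq:curve} define $\psi^{-1}(a)$. The scheme $\Delta_{13}\cap\Delta_{23}$ is disjoint from $U$ and is visibly contained in $C_4\cap C_5$. Now let $x\in C_4\cap C_5$, and consider the positions of $p_1,p_2,p_3$ at $x$.

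\smallskip

{\bf Case 1} (They are distinct). Then \eqref{eq:curve} says that the five points correspond to $0,\infty,1,a_4,a_5$. These are distinct, so $x\in U$.

\smallskip

{\bf Case 2} (Exactly two coincide). According as $z_1=z_3$, $z_2=z_3$ or $z_1=z_2$, cancelling a nonzero factor in \eqref{eq:curve} gives
$$z_1-z_k=0,\qquad a_k(z_2-z_k)=0,\qquad\text{or}\qquad (1-a_k)(z_1-z_k)=0.$$
Since $a_k\neq0,1$, both $p_4$ and $p_5$ equal the repeated point. This contradicts \eqref{eq:four}.

\smallskip

{\bf Case 3} (All three coincide). Write the two equations \eqref{eq:curve} as
$$\begin{pmatrix} [14] & -a_4[24]\\ {[15]} & -a_5[25]\end{pmatrix}
\begin{pmatrix} [23]\\ {[13]}\end{pmatrix}=0.$$
At $x$ the square matrix has determinant $(a_4-a_5)(z_1-z_4)(z_1-z_5)$, which is nonzero by \eqref{eq:four}. So near $x$ the two equations generate the same ideal as $[23]$ and $[13]$. In other words, $C_4\cap C_5$ and $\Delta_{13}\cap\Delta_{23}$ agree as schemes near $x$.
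\end{proof}

\subsection{Computation of the degree}\label{sec:degree}

\begin{thm}\label{thm:degree}
A general fiber of $\psi$ consists of $420$ points.
\end{thm}

\begin{proof}
By generic smoothness \cite[III.10.7]{H}, the fiber $\psi^{-1}(a)$ is finite and reduced, though a priori it could be empty. The scheme $\Delta_{13}\cap\Delta_{23}$ is also finite, since it lies over the finitely many inflectional lines of $D$ and $X\to\check\bP^2$ has finite fibers. Proposition~\ref{prop:intersection} and (A) now give
\begin{equation}\label{eq:difference}
\#\,\psi^{-1}(a)=C_4\cdot C_5-\Delta_{13}\cdot\Delta_{23}.
\end{equation}
By Lemma~\ref{lem:numbers},
\begin{align*}
C_4\cdot C_5&=(H_1+H_2+H_3+H_4-2h)\cdot(H_1+H_2+H_3+H_5-2h)\\
&=13\cdot150-16\cdot120+4\cdot120=510,\\
\Delta_{13}\cdot\Delta_{23}&=(H_1+H_3-h)\cdot(H_2+H_3-h)\\
&=3\cdot150-4\cdot120+120=90.
\end{align*}
The difference is $420$.
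\end{proof}

Forgetting the ordering yields the Main Theorem.

\begin{corollary}
The rational map $\phi$ is dominant and generically finite of degree $420$.
\end{corollary}

\begin{proof}
The even permutation $(12)(45)$ acts nontrivially on $\sM_{0,5}$, by $(a_4,a_5)\mapsto(1/a_5,1/a_4)$. Every nontrivial normal subgroup of $\Sigma_5$ contains all even permutations. Hence $\Sigma_5$ acts faithfully on the irreducible variety $\sM_{0,5}$, and a general point $a$ has trivial stabilizer.

Consequently, if $D\cdot L$ is projectively equivalent to $\{0,\infty,1,a_4,a_5\}$, exactly one of its orderings lies in $\psi^{-1}(a)$. By Theorem~\ref{thm:degree} there are $420$ such lines $L$. Thus a general fiber of $\phi$ consists of $420$ points.
\end{proof}

\section{Comparison with the Earlier Methods}\label{sec:comparison}

The stable map proof in \cite[\S2]{CL} presents the answer as $4\cdot45+2\cdot120$, where $45$ and $120$ are the numbers of flexes and bitangents of a general quintic. This decomposition can also be seen on $X$. Equation \eqref{eq:curve} shows that $C_4\sim\Delta_{13}+\Delta_{24}$ and $C_5\sim\Delta_{15}+\Delta_{23}$, so \eqref{eq:difference} becomes
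$$\deg\phi=\Delta_{13}\cdot\Delta_{15}+\Delta_{23}\cdot\Delta_{24}+\Delta_{15}\cdot\Delta_{24}=90+90+240.$$
The first two intersections lie over the inflectional lines, and the third over the bitangents.

Cadman and Laza reach these numbers by counting a special fiber. For that they extend $\psi$ to a space of stable maps, prove by deformation theory that the extension is \'etale along the fiber, and apply the Pl\"ucker formulas. In their first method, the corresponding work consists of three blow-ups at each inflectional line and a stable reduction computation for each blow-up. Here the only local analysis at a flex is the determinant in Case~3. We never need to know the number of flexes, whether $X$ is smooth over them, or whether $\Delta_{13}\cap\Delta_{23}$ is reduced, because the total length of that scheme is itself an intersection number.

The approach of \cite{LPST,LPT} first determines the equivariant class of an orbit closure and then evaluates it on the family of lines. This gives formulas for many other families of point configurations. For the quintic, the four counts in Lemma~\ref{lem:numbers} take the place of that class.

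\end{document}
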